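\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lI}{\ell^{\mathrm{I}}}
\newcommand{\lII}{\ell^{\mathrm{II}}}
\allowdisplaybreaks

\title{\textbf{Stochastic differential games with impulse controls:\\
a short proof of the existence and characterization of the value}}
\author{Claude}
\date{Autonomous unpublished manuscript}

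\begin{document}
\maketitle

\begin{abstract}
Cosso's theorem states that a finite-horizon zero-sum game in which both players
apply impulses to a diffusion has a value, and that this value is the unique
viscosity solution of a double-obstacle quasi-variational inequality. We give a
short proof under the original assumptions. It rests on an explicit backward
recursion and on one elementary perturbation lemma, which yields both nearly optimal
strategies and the comparison theorem. No dynamic programming principle is needed.
One clause of the original statement, the terminal condition, is false for some
payoffs. We give a counterexample and prove the correct condition.
\end{abstract}

\section{Introduction}

Since the work of Fleming and Souganidis \cite{FS}, the usual route to the value of a
stochastic differential game has had four stages: regularity of the upper and lower
values, a dynamic programming principle, the viscosity property, and a comparison
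theorem. Cosso \cite{C} took this route for a game in which both players use impulse
controls. The Hamilton-Jacobi-Bellman-Isaacs (HJBI) equation then has two obstacles,
each depending nonlocally on the unknown.

The same route is followed by El Asri and Mazid \cite{EM}, for costs that need not
decrease in time, and by Zhang \cite{Z}, for gains defined by backward stochastic
equations. Zolome and El Asri \cite{ZE} study a numerical scheme, taking the existence
of the value and the comparison theorem from \cite{EM}. Perninge \cite{P2} treats
state-dependent costs and commuting impulses with compact action sets. His proof
combines truncation, discretization and a randomized dual game with the backward
equations of \cite{P1}. Both \cite{EM} and \cite{P2} assume that no impulse is
profitable at the horizon, which \cite{C} does not. Discounted Markov games on an
infinite horizon are reduced to sequences of Dynkin games by Basu and Stettner
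\cite{BaS}.

Here is the idea of our proof. On a time grid we define functions $w_k$ by letting the
diffusion run for one step and then offering each player one impulse. The difficulty
in using $w_k$ in the continuous game is that the opponent may act off the grid,
arbitrarily often, and each action causes an error. However, the assumptions of
\cite{C} force every impulse of the minimizer to be cheaper than every impulse of the
maximizer. This lets us write down a smooth function $\Gamma$ that increases along
every nearly optimal impulse \emph{of either player} (Lemma~\ref{L:key}). If a player
keeps the accounts with $w_k\pm\theta\Gamma$, each impulse leaves him a surplus of
order $\theta$, which pays for the error. Hence the upper and the lower value are both
uniformly close to $w_k$. They therefore coincide, and they inherit their regularity
and their equation from the recursion. The same $\Gamma$ removes both obstacles from
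the uniqueness proof. Apart from basic stochastic calculus, the only result we quote
is the comparison principle for a \emph{linear} equation on a bounded cylinder.

Several ingredients are borrowed. Recursions on a time grid appear in \cite{FS}, and
nearly optimal feedback strategies on a grid in S\^irbu \cite{S}. The fixed point in
Lemma~\ref{L:rule} is the familiar one for strategies with delay, see \cite{BCR}. The
passage to the limit in Section~\ref{S:HJBI} is that of Barles and Souganidis
\cite{BS}. The importance of commuting impulses is stressed in \cite{P2}. For a single
controller, making an impulse obstacle strict by a perturbation is a known device, see
Ishii \cite{I}; it relies on a convexity that the game lacks. What we add is the
function $\Gamma$ and its double use. Its closest relative is \cite[Lemma~6.1]{C},
where both obstacles are escaped by at most three impulses.

We recover the existence and regularity of the value, the equation on $[0,T)$ and
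uniqueness, all without extra assumptions. The terminal condition asserted in
\cite[Lemma~5.5 and Theorem~5.6]{C} cannot be proved as it stands, since
Example~\ref{Ex} refutes it. It becomes true when the payoff $g$ is replaced by the
value $\hat g$ of the one-shot game at time $T$. Our theorem gives the original
statement in every case in which that statement is true. All numbered references to
\cite{C}, and this correction, concern the arXiv version of June 2012.

Section~\ref{S:Game} describes the game and states the theorem.
Section~\ref{S:Reg} studies the recursion, and Section~\ref{S:Value} shows that it
approximates both values. Section~\ref{S:HJBI} derives the HJBI equation, and
Section~\ref{S:Uniq} proves uniqueness.

\section{The Stochastic Differential Game}\label{S:Game}

Fix $T>0$, a $d$-dimensional Wiener process $W$ with its completed natural filtration
$(\mathcal F_s)$, and nonempty convex cones $\sV\subset\sU\subset\R^n$. The following
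assumptions, which are those of \cite{C}, hold throughout.
\begin{description}
\item[(H$_{b,\sigma}$)] $b\colon\R^n\to\R^n$ and $\sigma\colon\R^n\to\R^{n\times d}$
are bounded and Lipschitz.
\item[(H$_{f,g}$)] $f,g\colon\R^n\to\R$ are bounded and Lipschitz.
\item[(H$_{c,\chi}$)] The Borel functions $c\colon[0,T]\times\sU\to\R$ and
$\chi\colon[0,T]\times\sV\to\R$ have positive infima. They are nonincreasing in time,
and $1/2$-H\"older in time uniformly in the action. For some
$h\colon[0,T]\to(0,\infty)$, all $t$, all $y,y'\in\sU$ and all $z,z'\in\sV$,
\begin{align}
c(t,y+z+y')&\le c(t,y)-\chi(t,z)+c(t,y')-h(t),\label{E:c}\\
\chi(t,z+z')&\le\chi(t,z)+\chi(t,z')-h(t).\label{E:chi}
\end{align}
\end{description}
By the H\"older condition, \eqref{E:c} and \eqref{E:chi} hold at all times near $t$
with the constant $h(t)/2$. By compactness we may thus take $h$ equal to a constant
$\kappa>0$, chosen so that also $c,\chi\ge\kappa$. Bounding the left side of
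\eqref{E:c} below by $\inf c(t,\cdot)$ and minimizing over $y,y'$ gives
\begin{equation}\label{E:gap}
\bar\chi(t):=\sup_{z\in\sV}\chi(t,z)\le\inf_{y\in\sU}c(t,y)-\kappa .
\end{equation}

A control $u\in\mathcal U_{t,T}$ of player I is a sequence of impulses
$(\tau_m,\xi_m)_{m\ge1}$. The $\tau_m$ are nondecreasing stopping times with values in
$[t,T]\cup\{\infty\}$, the action $\xi_m\in\sU$ is $\mathcal F_{\tau_m}$-measurable, and
$\E\,\#\{m:\tau_m\le T\}<\infty$. Controls $v=(\rho_m,\eta_m)_{m\ge1}\in\mathcal V_{t,T}$
of player II are defined likewise, with actions in $\sV$. An impulse of player I is
\emph{cancelled} if player II acts at the same time. All other impulses in $[t,T]$ are
\emph{executed}. The state starts from $X_{t-}=x$ and solves
\[
X_s=x+\int_t^sb(X_r)\,dr+\int_t^s\sigma(X_r)\,dW_r
+\big(\text{sum of the actions executed in }[t,s]\big).
\]
The gain of player I during an interval $S\subset[t,T]$, and his expected total gain,
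are
\begin{gather*}
\Pi(S)=\int_Sf(X_r)\,dr-\sum_{\tau_m\in S,\ \text{executed}}c(\tau_m,\xi_m)
+\sum_{\rho_m\in S}\chi(\rho_m,\eta_m),\\
J(t,x;u,v)=\E\big[\Pi([t,T])+g(X_T)\big].
\end{gather*}
As $\chi$ is bounded, $J$ is well defined in $[-\infty,\infty)$.

We write $u\equiv u'$ on $[t,\tau]$ if, almost surely, $u$ and $u'$ have the same
impulses up to time $\tau$.\footnote{In \cite{C} this relation is phrased as equality
of the cumulated actions at almost every time. The cumulated actions at almost every
time do not determine $J$: they miss impulses of size zero, impulses at $T$, and the
splitting of an impulse into several. We therefore compare controls as sequences, as
is done in \cite{P2}.}
A map $\alpha\colon\mathcal V_{t,T}\to\mathcal U_{t,T}$ is a \emph{nonanticipative
strategy} of player I if, for every $[t,T]$-valued stopping time $\tau$, the relation
$v\equiv v'$ on $[t,\tau]$ implies $\alpha(v)\equiv\alpha(v')$ on $[t,\tau]$.
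Strategies $\beta$ of player II are defined symmetrically. The lower and upper values
are
\[
V^-(t,x)=\inf_\beta\sup_uJ(t,x;u,\beta(u)),\qquad
V^+(t,x)=\sup_\alpha\inf_vJ(t,x;\alpha(v),v).
\]

Let $\cL\phi=\langle b,\nabla\phi\rangle+\frac12\mathrm{tr}[\sigma\sigma'\nabla^2\phi]$
and
\[
M_t\phi(x)=\sup_{y\in\sU}[\phi(x+y)-c(t,y)],\qquad
N_t\phi(x)=\inf_{z\in\sV}[\phi(x+z)+\chi(t,z)].
\]
For a function $U$ of $(t,x)$, the obstacles $MU$ and $NU$ are obtained by applying
$M_t$ and $N_t$ to $U(t,\cdot)$. If $U$ is uniformly continuous, each obstacle is
either uniformly continuous or identically infinite. The HJBI equation with terminal
datum $\psi$ is
\begin{align}
\max\big\{\min[-\partial_tU-\cL U-f,\,U-MU],\,U-NU\big\}&=0
&&\text{on }[0,T)\times\R^n,\label{E:HJBI}\\
\max\big\{\min[U-\psi,\,U-MU],\,U-NU\big\}&=0
&&\text{on }\{T\}\times\R^n.\label{E:TC}
\end{align}
The left side of \eqref{E:TC} equals $U-\big((\psi\vee MU)\wedge NU\big)$.

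\begin{definition}
A continuous $U\colon[0,T]\times\R^n\to\R$ is a \emph{viscosity subsolution}
(\emph{supersolution}) if \eqref{E:TC} holds with $\le$ ($\ge$) and if, whenever
$\varphi\in C^{1,2}$ and $U-\varphi$ has a local maximum (minimum) at a point of
$[0,T)\times\R^n$, \eqref{E:HJBI} holds there with $\le$ ($\ge$) and with the
derivatives of $\varphi$ in place of those of $U$. A \emph{viscosity solution} is both.
\end{definition}

A uniformly continuous function on $[0,T)\times\R^n$ is identified with its continuous
extension to $t=T$. This agrees with the use of semicontinuous envelopes in \cite{C}.
Finally, put
\[
\hat g=(g\vee M_Tg)\wedge N_Tg,\qquad G=\hat g\vee M_T\hat g .
\]

\begin{theorem}\label{T:main}
Assume \textup{\textbf{(H$_{b,\sigma}$)}}, \textup{\textbf{(H$_{f,g}$)}} and
\textup{\textbf{(H$_{c,\chi}$)}}.
\begin{enumerate}[\upshape(i)]
\item $V^-=V^+$ on $[0,T)\times\R^n$. This function is bounded, Lipschitz in $x$ and
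$1/2$-H\"older in $t$, uniformly. Its continuous extension $V$ satisfies
$V(T,\cdot)=G$.
\item $V$ is a viscosity solution with datum $\hat g$. It is a solution with datum $g$
if and only if $G=(g\vee M_TG)\wedge N_TG$, which holds in particular when $g\le N_Tg$.
\item For each bounded datum there is at most one uniformly continuous viscosity
solution.
\end{enumerate}
\end{theorem}

\begin{example}\label{Ex}
The datum $\hat g$ in (ii) cannot always be replaced by $g$. Take $n=1$,
$\sU=\sV=[0,\infty)$, $b=\sigma=f=0$, $c=2$, $\chi=h=1$ and $g(x)=|x|\wedge4$. Start
at $x=-4$. Let player II wait until $T$ and then, if $X_{T-}<0$, move the state to
$0$. If $X_{T-}<0$, player I gains at most $1$. Otherwise he has paid for an impulse
and gains at most $4-2$. Thus $V^-(t,-4)\le2$ for all $t<T$. Clearly $0\le V^-\le4$.

Now let $\phi$ be bounded with $\phi\ge(g\vee M_T\phi)\wedge N_T\phi$. The number
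$a=\inf_{[4,\infty)}\phi$ satisfies $a\ge4\wedge(a+1)$, so $a\ge4$ and $M_T\phi\ge2$.
Then $\inf\phi\ge2\wedge(\inf\phi+1)$, so $\phi\ge2$ and $N_T\phi\ge3$. Hence
$\phi(-4)\ge3$. Therefore the lower envelope of $V^-$ at $T$ violates the supersolution
inequality with datum $g$. The step that fails in \cite{C} is Lemma~4.4, in which
players who do not act at the initial time never act.
\end{example}

Below, $\|\cdot\|$ is the supremum norm and $\Delta_a\phi(x)=\phi(x+a)-\phi(x)$. The
letters $y$ and $z$ denote elements of $\sU$ and $\sV$. Constants $C$ depend only on
the data and may change from line to line.

\section{Regularity of the Discrete Values}\label{S:Reg}

Set $A_t\phi=\phi\vee M_t\phi$ and $B_t\phi=\phi\wedge N_t\phi$. These operators are
monotone and nonexpansive for $\|\cdot\|$, and they increase neither $\|\phi\|$ nor the
Lipschitz constant. They fix every element of the set $\cK_t$ of bounded Lipschitz
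functions with $M_t\phi\le\phi\le N_t\phi$, that is, with
\begin{equation}\label{E:K}
\Delta_y\phi\le c(t,y)\quad\text{for all }y,\qquad
\Delta_z\phi\ge-\chi(t,z)\quad\text{for all }z.
\end{equation}
The set $\cK_t$ is stable under mollification, and $\cK_t\subset\cK_s$ for $s\le t$.

\begin{lemma}\label{L:op}
For every continuous $\phi$,
\begin{equation}\label{E:MM}
M_tM_t\phi\le M_t\phi-\kappa,\qquad N_tN_t\phi\ge N_t\phi+\kappa .
\end{equation}
If $\phi$ is bounded and Lipschitz, then $M_tA_t\phi=M_t\phi$, $N_tB_t\phi=N_t\phi$ and
$B_tA_t\phi\in\cK_t$. Moreover $\hat g\le N_T\hat g$, $G\in\cK_T$ and
$\|G\|\le\|\hat g\|\le\|g\|$.
\end{lemma}

\begin{proof}
By \eqref{E:c}, $M_t\phi(x)\ge\phi(x+y+z+y')-c(t,y)-c(t,y')+\kappa$. Letting $z\to0$
along a ray gives the first inequality in \eqref{E:MM}. The second follows from
\eqref{E:chi}. The two identities follow from \eqref{E:MM}. They show that $A_t\phi$
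satisfies the first condition in \eqref{E:K} and $B_t\phi$ the second. Now $A_t\phi$ is
a supremum, and $B_t\phi$ an infimum, of functions $\phi(\cdot+a)+\text{const}$. So both
operators preserve each of the two conditions, and $B_tA_t\phi\in\cK_t$. Finally
$B_Tg\le\hat g\le A_Tg$. This gives the bound on the norms and
$N_T\hat g\ge N_TB_Tg=N_Tg\ge\hat g$. Hence $G=A_T\hat g\in\cK_T$.
\end{proof}

Take a partition $0=t_0<\dots<t_p=T$, with steps $\delta_k=t_{k+1}-t_k$ and mesh
$\delta$. Let $Y^x$ be the uncontrolled diffusion started at $x$ at time $0$, and let
\[
P_k\phi(x)=\E\Big[\int_0^{\delta_k}f(Y^x_r)\,dr+\phi(Y^x_{\delta_k})\Big].
\]
The \emph{discrete values} are defined by
\[
w_p=G,\qquad w_k=B_{t_k}A_{t_k}P_kw_{k+1}\quad(k<p).
\]

\begin{proposition}\label{P:reg}
We have $w_k\in\cK_{t_k}$ and, with $C$ independent of the partition,
\begin{gather}
\|w_k\|\le C,\qquad
|w_k(x)-w_j(x')|\le C\big(|x-x'|+|t_k-t_j|^{1/2}\big),\label{E:reg}\\
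P_kw_{k+1}\wedge N_{t_k}w_k\ \le\ w_k\ \le\
P_kw_{k+1}\vee\big(M_{t_k}w_k+C\sqrt\delta\,\big)\qquad(k<p).\label{E:disc}
\end{gather}
\end{proposition}

\begin{proof}
By It\^o's formula and Gronwall's lemma, $\E|Y^x_r-Y^{x'}_r|\le e^{Cr}|x-x'|$. Hence
\[
\|w_k\|\le\|w_{k+1}\|+C\delta_k,\qquad
\mathrm{Lip}(w_k)\le e^{C\delta_k}\big(\mathrm{Lip}(w_{k+1})+C\delta_k\big).
\]
This gives the uniform bound and the Lipschitz estimate, and $w_k\in\cK_{t_k}$ by
Lemma~\ref{L:op}.

Let $k<j$, and let $\phi$ be a mollification of $w_j$ at scale $r=(t_j-t_k)^{1/2}$.
Then $\|\phi-w_j\|\le Cr$ and $\|\cL\phi+f\|\le C/r$, so that
$\|P_i\phi-\phi\|\le C\delta_i/r$. For $i<j$ we have $\phi\in\cK_{t_i}$, so
$B_{t_i}A_{t_i}$ fixes $\phi$. Therefore
\[
\|w_i-\phi\|\le\|P_iw_{i+1}-\phi\|\le\|w_{i+1}-\phi\|+C\delta_i/r .
\]
Summing over $k\le i<j$ gives $\|w_k-w_j\|\le Cr$.

Finally let $\pi=P_kw_{k+1}$. By \eqref{E:reg}, $\|\pi-w_k\|\le C\sqrt\delta$. Together
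with $w_k\le A_{t_k}\pi$, this gives the upper bound in \eqref{E:disc}. The lower bound
follows from $w_k=A_{t_k}\pi\wedge N_{t_k}A_{t_k}\pi$ and $A_{t_k}\pi\ge\pi\vee w_k$.
\end{proof}

\section{Existence of the Value}\label{S:Value}

Given a function $U$ and a point $(t,x)$, we measure the \emph{loss} that a player
incurs by an impulse by
\[
\lI_y=c(t,y)-\Delta_yU(t,x),\qquad \lII_z=\chi(t,z)+\Delta_zU(t,x).
\]
Thus $\inf_y\lI_y=U-MU$ and $\inf_z\lII_z=NU-U$. The next lemma is the heart of the
proof.

\begin{lemma}\label{L:key}
Let $U$ be uniformly continuous on $[0,T]\times\R^n$, with $U\le NU$ on
$\mathcal T\times\R^n$ for some nonempty $\mathcal T\subset[0,T]$. There are a constant
$K>0$, depending only on the costs, and a smooth function $\Gamma(t,x)$ with the
following properties. The first and second derivatives of $\Gamma$ are bounded in terms
of the costs and the modulus of continuity of $U$. On $\mathcal T\times\R^n$ we have
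$|\Gamma-KU|\le C$ and, for $0<\theta\le1/K$,
\begin{equation}\label{E:plus}
\Delta_z(U+\theta\Gamma)+\chi(t,z)\ge\theta,\qquad
\Delta_y(U+\theta\Gamma)-c(t,y)\ge\theta-2(\lI_y)^+ .
\end{equation}
At those points of $\mathcal T\times\R^n$ where $U\ge MU$, we also have
\begin{equation}\label{E:minus}
\Delta_y(U-\theta\Gamma)-c(t,y)\le-\theta,\qquad
\Delta_z(U-\theta\Gamma)+\chi(t,z)\le-\theta+2\lII_z .
\end{equation}
\end{lemma}

\begin{proof}
Put $R=1+\bar\chi(0)/\kappa$ and
\[
U_\flat(t,x)=\inf_{z\in\sV\cup\{0\}}U(t,x+z),\qquad\Gamma_0=(R+1)U_\flat-U .
\]
For $t\in\mathcal T$ we have $U-\bar\chi(t)\le U_\flat\le U$. By uniform continuity,
$U_\flat$ is then finite at all times, and it has the same modulus as $U$. Also
$\Delta_zU_\flat\ge0$, because $\sV$ is closed under addition. For $t\in\mathcal T$,
using $\lII_z\ge0$ in the first line and \eqref{E:gap} in the second,
\begin{align*}
\Delta_z\Gamma_0&\ge-\Delta_zU=\chi(t,z)-\lII_z\ge\kappa-R\lII_z,\\
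\Delta_y\Gamma_0&\ge R\Delta_yU-(R+1)\bar\chi(t)
=R\big(c(t,y)-\bar\chi(t)\big)-\bar\chi(t)-R\lI_y\ge\kappa-R\lI_y .
\end{align*}
Extend $\Gamma_0$ as a constant in time on each side of $[0,T]$. Let $\Gamma$ be a
mollification of $3\Gamma_0/\kappa$ at a scale on which this function oscillates by at
most $1$, and let $K=3R/\kappa$. The bounds on the derivatives and on $\Gamma-KU$
follow, and
\[
\Delta_z\Gamma\ge1-K\lII_z,\qquad\Delta_y\Gamma\ge1-K\lI_y .
\]
Multiplying by $\theta$ and using $\theta K\le1$ gives \eqref{E:plus} and
\eqref{E:minus}.
\end{proof}

A \emph{rule} for the game started at time $t$ consists of deterministic times
$t\le r_1<\dots<r_q\le T$ and a decision at each $r_i$, to make either no impulse or one
impulse. The decision is a Borel function of $X_{r_1-},\dots,X_{r_i-}$ and of which of
the player's earlier impulses were cancelled. Solving the state equation from each
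$r_i$ to the next, a rule of player I assigns a control $\alpha(v)$ to every $v$. A rule
of player II likewise defines a map $\beta$.

\begin{lemma}\label{L:rule}
If $\alpha$ and $\beta$ are given by rules, then
\[
\inf_vJ(t,x;\alpha(v),v)\le V^\pm(t,x)\le\sup_uJ(t,x;u,\beta(u)).
\]
\end{lemma}

\begin{proof}
If $v$ and $v'$ have the same impulses strictly before a stopping time $\tau$, then
$\alpha(v)\equiv\alpha(v')$ on $[t,\tau]$, by pathwise uniqueness and induction on $i$.
So $\alpha$ is nonanticipative, which gives the lower bound for $V^+$.

Let $\beta'$ be any nonanticipative strategy of player II. Take any $u^0$ and put
$u^{i+1}=\alpha(\beta'(u^i))$. We claim that $u^i$ and $u^{i+1}$ make the same decisions
at $r_1,\dots,r_{i-1}$, for $1\le i\le q+1$. This is vacuous for $i=1$. If it holds for
some $i\le q$, then $u^i\equiv u^{i+1}$ on $[t,r]$ for every $r<r_i$. The same is then
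true of $\beta'(u^i)$ and $\beta'(u^{i+1})$, so $u^{i+1}\equiv u^{i+2}$ on $[t,r_i]$.
This proves the claim. Thus $u=u^{q+1}$ and $v=\beta'(u)$ satisfy $u\equiv\alpha(v)$ on
$[t,T]$, and $J(t,x;u,\beta'(u))=J(t,x;\alpha(v),v)$. This gives the lower bound for
$V^-$. Exchanging the players gives the upper bounds.
\end{proof}

\begin{theorem}\label{T:approx}
For every partition of sufficiently small mesh $\delta$ and every $j<p$,
\[
\|V^\pm(t_j,\cdot)-w_j\|\le C\delta^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $\theta=\delta^{1/4}$, so that $C\sqrt\delta=C\theta^2$ is small compared with
$\theta$. Apply Lemma~\ref{L:key} to the piecewise linear interpolation in time of the
$w_k$, with $\mathcal T=\{t_0,\dots,t_p\}$. By \eqref{E:reg}, its modulus of continuity
is controlled independently of the partition. So the functions $\Gamma(t_k,\cdot)$ and
the first and second derivatives of $\Gamma$ are bounded by $C$.

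We construct a rule for each player in the game started at $(t_j,x)$. Every choice
below asks for an action $a$ such that the observed state lies in a certain open set
$O_a$. Countably many of the $O_a$ cover their union, and taking the first that
contains the state makes the choice Borel. Write
\[
x_k=X_{t_k-},\qquad
D_k=\int_{t_k}^{t_{k+1}}b(X_r)\,dr+\int_{t_k}^{t_{k+1}}\sigma(X_r)\,dW_r .
\]
Since $b$ and $\sigma$ are bounded, $\E|D_k|^4\le C\delta_k^2$ for all controls.

For player I put $\phi_k=w_k+\theta\Gamma(t_k,\cdot)$. These functions also satisfy
\eqref{E:reg}. The total gain equals $\phi_j(x)+\sum_{k=j}^{p-2}Z_k+Z_*$, where
\begin{align*}
Z_k&=\Pi([t_k,t_{k+1}))+\phi_{k+1}(x_{k+1})-\phi_k(x_k),\\
Z_*&=\Pi([t_{p-1},T])+g(X_T)-\phi_{p-1}(x_{p-1}).
\end{align*}

\emph{Step 1. Player I before the last interval.} Let $j\le k\le p-2$. At $t_k$,
player I plays an action $y$ whose loss at $(t_k,x_k)$ satisfies $\lI_y<\theta/4$, if
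there is one. He does nothing else in $[t_k,t_{k+1})$. Let $F\in\mathcal F_{t_k}$ be the
event that there is no such $y$. On $F$ we have $w_k-M_{t_k}w_k\ge\theta/4$ at $x_k$, so
$w_k(x_k)\le P_kw_{k+1}(x_k)$ by \eqref{E:disc}.

Define $Z'_k$ and $D'_k$ like $Z_k$ and $D_k$, but for the uncontrolled diffusion
started from $x_k$ at time $t_k$ and driven by $W$. By \eqref{E:reg}, the Markov
property, and It\^o's formula for $\Gamma$,
\begin{equation}\label{E:free}
|Z'_k|\le C\sqrt\delta+C|D'_k|,\qquad\E[\mathbf 1_FZ'_k]\ge-C\theta\delta_k .
\end{equation}

Suppose that no impulse is executed in $[t_k,t_{k+1})$. Then $Z_k=Z'_k$. Moreover $F$
occurs, because an impulse of player I can only be cancelled by an executed impulse.

Suppose instead that some impulse is executed. Add the executed actions to $x_k$ one at
a time, in chronological order, and record for each the change in $\phi_k$ plus its term
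in $\Pi$. The action of player I, if executed, comes first and contributes at least
$\theta/2$ by \eqref{E:plus}. Each action of player II contributes at least
$\theta-C\sqrt\delta\ge\theta/2$, by \eqref{E:plus} and the H\"older continuity of
$\chi$. The point reached in this way is $x_{k+1}-D_k$. Hence
\[
Z_k\ge\theta/2-C\sqrt\delta-C|D_k|\ge\mathbf 1_FZ'_k+\theta/4-C(|D_k|+|D'_k|).
\]

In both cases $Z_k\ge\mathbf 1_FZ'_k-\big(C(|D_k|+|D'_k|)-\theta/4\big)^+$. We have
$(a-\varepsilon)^+\le a^4/\varepsilon^3$ for $a\ge0$, $\varepsilon>0$, and
$\delta_k\le\theta^4$. With \eqref{E:free}, this gives
\[
\E Z_k\ge-C\theta\delta_k-C\delta_k^2/\theta^3\ge-C\theta\delta_k .
\]

\emph{Step 2. Player I in the last interval.} Fix an integer $q\ge1$ with
$q\kappa\ge2\|g\|$, and $q$ distinct times in $[t_{p-1},T)$, the first being $t_{p-1}$.
If $G(x_{p-1})=\hat g(x_{p-1})$, player I waits until $T$. Otherwise he chooses $y$ with
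$\hat g(x_{p-1}+y)-c(T,y)>G(x_{p-1})-\theta$, and plays it at these times until it is
executed once. We claim that
\begin{equation}\label{E:last}
\Pi([t_{p-1},T))+\hat g(x_p)\ge G(x_{p-1})-C\theta-C|D_{p-1}| .
\end{equation}
If all $q$ attempts are cancelled, he has received at least $2\|g\|$ from player II and
paid nothing, so \eqref{E:last} holds. In the other cases we use
$\Delta_z\hat g+\chi(r,z)\ge0$, valid for all $r\le T$ by Lemma~\ref{L:op}. It shows
that deleting the actions of player II from $x_p$, and his payments from $\Pi$, can only
lower the left side. What remains is $\hat g(x_{p-1})$ if player I waited, and
$\hat g(x_{p-1}+y)-c(T,y)$ if he did not, up to an error $C\sqrt\delta+C|D_{p-1}|$. This
proves \eqref{E:last}.

At time $T$, if $M_Tg(x_p)>g(x_p)$, he plays an action attaining $M_Tg(x_p)$ within
$\theta$. Then $\Pi(\{T\})+g(X_T)$ is at least $A_Tg(x_p)-\theta$ if player II does not
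act at $T$. If player II does act, it is at least $N_Tg(x_p)$, by \eqref{E:chi}. So it
is always at least $\hat g(x_p)-\theta$. As $\|\phi_{p-1}-G\|\le C\theta$, we get
$\E Z_*\ge-C\theta$. Together with Step~1, the rule guarantees
$J\ge w_j(x)-C\theta$ against every $v$.

\emph{Step 3. Player II.} Now put $\phi_k=w_k-\theta\Gamma(t_k,\cdot)$, and define
$Z_k$, $Z'_k$, $Z_*$ accordingly. At $t_k$, for $j\le k\le p-2$, player II plays an
action with $\lII_z<\theta/4$, if there is one. On the event $F$ that there is none,
\eqref{E:disc} gives $w_k(x_k)\ge P_kw_{k+1}(x_k)$, so
$\E[\mathbf 1_FZ'_k]\le C\theta\delta_k$. His action, if any, is the first one executed
in $[t_k,t_{k+1})$. By \eqref{E:minus} it contributes at most $-\theta/2$, and each
executed action of player I contributes at most $-\theta+C\sqrt\delta$. As in Step~1,
\[
Z_k\le\mathbf 1_FZ'_k+\big(C(|D_k|+|D'_k|)-\theta/4\big)^+,
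\qquad\text{so}\qquad\E Z_k\le C\theta\delta_k .
\]

In the last interval he waits until $T$. If $N_Tg(x_p)<A_Tg(x_p)$, he plays an action
attaining $N_Tg(x_p)$ within $\theta$. If not, he does nothing, and then
$\Pi(\{T\})+g(X_T)\le A_Tg(x_p)$, because $g\le A_Tg$ and $\Delta_yA_Tg\le c(T,y)$.
Either way $\Pi(\{T\})+g(X_T)\le\hat g(x_p)+\theta\le G(x_p)+\theta$. Since
$\Delta_yG\le c(r,y)$ for all $r\le T$,
\[
\Pi([t_{p-1},T))+G(x_p)\le G(x_{p-1})+C\delta+C|D_{p-1}| .
\]
Hence $\E Z_*\le C\theta$, and this rule guarantees $J\le w_j(x)+C\theta$ against every
$u$. Lemma~\ref{L:rule} completes the proof.
\end{proof}

\begin{corollary}\label{C:value}
Theorem~\ref{T:main}\,\textup{(i)} holds, and $MV\le V\le NV$ on $[0,T]\times\R^n$.
\end{corollary}

\begin{proof}
Any two times belong to partitions of arbitrarily small mesh. So
Theorem~\ref{T:approx} gives $V^-=V^+$ for $t<T$. It also shows that this function,
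extended by $G=w_p$ at $T$, inherits \eqref{E:K} and \eqref{E:reg} from the $w_k$.
\end{proof}

\section{Hamilton-Jacobi-Bellman-Isaacs Equation}\label{S:HJBI}

The convergence in Theorem~\ref{T:approx} is uniform on the whole space. The nonlocal
terms therefore pass to the limit, although the actions are unbounded.

\begin{proof}[Proof of Theorem~\ref{T:main}\,\textup{(ii)}]
Let $V-\varphi$ have a local maximum, equal to $0$, at $(t,x)$ with $t<T$. By
Corollary~\ref{C:value}, the subsolution inequality needs proof only when
$V(t,x)>MV(t,x)$. Add $|\cdot-t|^2+|\cdot-x|^4$ to $\varphi$, and join the result to the
constant $\|V\|+1$ by a smooth cutoff near $(t,x)$. This does not change the relevant
derivatives at $(t,x)$. The maximum is now strict and global, and outside a compact
subset of $[0,T)\times\R^n$ the function $\varphi$ is constant and $V-\varphi\le-1$.

For a fine partition, let $(k,x')$ maximize $w_k(x')-\varphi(t_k,x')$. As $\delta\to0$,
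uniform convergence gives $(t_k,x')\to(t,x)$ and
$(w_k-M_{t_k}w_k)(x')\to(V-MV)(t,x)>0$. So for small $\delta$, \eqref{E:disc} gives
$w_k(x')\le P_kw_{k+1}(x')$. By maximality,
$\varphi(t_k,x')\le P_k[\varphi(t_{k+1},\cdot)](x')$. By It\^o's formula this means
\[
0\le\E\int_0^{\delta_k}(\partial_t\varphi+\cL\varphi+f)(t_k+r,Y^{x'}_r)\,dr .
\]
Dividing by $\delta_k$ and letting $\delta\to0$ gives
$-\partial_t\varphi-\cL\varphi-f\le0$ at $(t,x)$. The supersolution inequality needs
proof only when $V(t,x)<NV(t,x)$. There the same argument applies, with minima and the
lower bound in \eqref{E:disc}.

At $T$, Lemma~\ref{L:op} gives $M_TG=M_T\hat g$, hence $G=\hat g\vee M_TG\le N_TG$. This
is \eqref{E:TC} with $\psi=\hat g$. The criterion for the datum $g$ is \eqref{E:TC} with
$\psi=g$. If $g\le N_Tg$, then $g\le\hat g\le A_Tg$, so $G=A_Tg$ and
$G=g\vee M_TG\le N_TG$.
\end{proof}

\section{Uniqueness}\label{S:Uniq}

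We use the following standard fact about the linear equation
\begin{equation}\label{E:lin}
-\partial_tU-\cL U-f=0 .
\end{equation}
\emph{Let $Q=(s,s')\times\{|x-x_0|<r\}$, and let $U_1,U_2\in C(\bar Q)$ be a viscosity
subsolution and a viscosity supersolution of \eqref{E:lin} in $Q$. Then $U_1-U_2$
attains its maximum over $\bar Q$ at a point where $t=s'$ or $|x-x_0|=r$.}
See \cite[Theorem~8.2 and its proof]{CIL}, with time reversed. The structure condition
required there holds for Lipschitz $b,\sigma,f$ by \cite[Example~3.6]{CIL}.

\begin{lemma}\label{L:bdd}
Let the datum $\psi$ be bounded and $U$ uniformly continuous. If $U$ is a subsolution
and $MU$ is finite, then $U$ is bounded above. If $U$ is a supersolution and $NU$ is
finite, then $U$ is bounded below. If $U$ is a solution, then it is bounded.
\end{lemma}

\begin{proof}
By uniform continuity it suffices to bound $\phi=U(T,\cdot)$. For a subsolution,
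$\phi\le\psi\vee M_T\phi$. Applying $M_T$ and \eqref{E:MM} gives
$M_T\phi\le M_T\psi\vee(M_T\phi-\kappa)$. If $M_T\phi$ is finite, it follows that
$M_T\phi\le M_T\psi$, and so $\phi\le\sup\psi$. For a supersolution,
$\phi\ge\psi\wedge N_T\phi$, and applying $N_T$ gives $\phi\ge\inf\psi$ in the same way.
For a solution, $N_T\phi\ge\phi$ is finite. So is $M_T\phi$, since otherwise
\eqref{E:TC} would read $\phi=N_T\phi$, contradicting \eqref{E:MM}.
\end{proof}

\begin{theorem}[Comparison Theorem]\label{T:comp}
Let $U_1$ be a subsolution bounded above and $U_2$ a supersolution bounded below, with
the same datum $\psi$. If both are uniformly continuous, then $U_1\le U_2$.
\end{theorem}

\begin{proof}
A continuous function is touched from above, and from below, by test functions at a
dense set of points. By continuity, therefore, $U_1\le NU_1$ and
$U_2\ge MU_2\wedge NU_2$ everywhere. Apply Lemma~\ref{L:key} to $U_1$ with
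$\mathcal T=[0,T]$. The resulting $\Gamma$ is bounded above. With
$\lambda=1+\|\partial_t\Gamma+\cL\Gamma\|$ and $0<\theta\le1/K$, put
\[
\Theta=U_1+\theta\Gamma-\theta\lambda(T-t)-U_2,\qquad
\mu=\sup\Theta<\infty,\qquad O=\{\Theta>\mu-\theta\}.
\]

\emph{Step 1. On $O$ we have $U_2<NU_2$ and $U_1>MU_1$.} Fix a point of $O$, and let
$e=\mu-\Theta<\theta$ there. For every $a\in\R^n$ we have $\Delta_a\Theta\le e$, that
is, $\Delta_aU_2\ge\Delta_a(U_1+\theta\Gamma)-e$. By \eqref{E:plus},
$\Delta_zU_2+\chi(t,z)\ge\theta-e$ for all $z$. Thus $U_2<NU_2$, and consequently
$U_2\ge MU_2$. By \eqref{E:plus} again, for all $y$,
\[
0\ge\Delta_yU_2-c(t,y)\ge\theta-e-2(\lI_y)^+ .
\]
Hence $U_1-MU_1=\inf_y\lI_y\ge(\theta-e)/2>0$.

\emph{Step 2. The set $O$ meets $\{t=T\}$.} Suppose it does not. By uniform continuity
there is $r>0$ with this property: whenever $\Theta(s,x_0)>\mu-\theta/2$, we have
$s+r<T$, and the cylinder $Q=(s,s+r)\times\{|x-x_0|<r\}$ lies in $O$. By Step~1, $U_1$
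is a subsolution and $U_2$ a supersolution of \eqref{E:lin} in $Q$. Let
$\zeta=|x-x_0|^2+r(t-s)$. Choose $\varepsilon>0$, independent of $(s,x_0)$, such that
$\varepsilon|\partial_t\zeta+\cL\zeta|\le\theta$ on $Q$. By the choice of $\lambda$, the
function $U_1+\theta\Gamma-\theta\lambda(T-t)-\varepsilon\zeta$ is still a subsolution
of \eqref{E:lin} in $Q$. Since $\zeta\ge r^2$ where $t=s+r$ or $|x-x_0|=r$, linear
comparison gives $\Theta(s,x_0)\le\mu-\varepsilon r^2$. As $\varepsilon$ and $r$ do not
depend on $(s,x_0)$, this contradicts the definition of $\mu$.

\emph{Step 3.} At a point of $O$ with $t=T$, Step~1 and \eqref{E:TC} give
$U_1\le\psi\le U_2$. Hence $\mu\le\theta(1+\sup\Gamma)$, and so everywhere
\[
U_1-U_2\le\theta\,(1+\sup\Gamma-\Gamma+\lambda T).
\]
Let $\theta\to0$.
\end{proof}

Lemma~\ref{L:bdd} and Theorem~\ref{T:comp} give Theorem~\ref{T:main}\,(iii), and the
proof of Theorem~\ref{T:main} is complete. We close with two complements.

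\begin{rmk}
By Lemma~\ref{L:bdd}, comparison holds for all uniformly continuous subsolutions and
supersolutions with finite obstacles. Finiteness is used tacitly in
\cite[Lemma~6.1]{C} and cannot be dropped. In Example~\ref{Ex}, the unbounded function
$U(t,x)=x$ is a subsolution with $MU\equiv+\infty$.
\end{rmk}

\begin{rmk}
The equation with datum $g$ has a solution even when this solution is not $V$. Omit the
subscript $T$, and put $H=MBg$ and $g^*=B(g\vee H)$. Like $Bg$, the function $H$
satisfies the second condition in \eqref{E:K}, so $g^*\ge BH=H$. Also $Mg^*\ge MBg=H$.
By \eqref{E:MM} and \eqref{E:c}, both $H(x+y)$ and $H(x+y+z)+\chi(T,z)$ are at most
$H(x)+c(T,y)$. Therefore
\[
g^*(x+y)\le Bg(x+y)\vee\big(H(x)+c(T,y)\big)=H(x)+c(T,y),
\]
and $Mg^*=H$. It follows that $g^*\in\cK_T$ and $g^*=(g\vee Mg^*)\wedge Ng^*$. By
Theorem~\ref{T:main}, the value of the game with payoff $g^*$ extends by $g^*$ at $T$,
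and so it solves \eqref{E:HJBI}--\eqref{E:TC} with datum $g$.
\end{rmk}

\end{document}
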